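\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\clf}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\btheta}{\boldsymbol\theta}
\newcommand{\tolaw}{\stackrel{\mathcal{L}}{\to}}

\title[Limit theorems for interacting reinforced walks]{A Short Proof of the
Limit Theorems for Interacting Reinforced Approximations of
Quasi-Stationary Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

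\begin{document}

\begin{abstract}
Budhiraja, Fraiman and Waterbury introduced two particle schemes for the
quasi-stationary distribution of a finite Markov chain, in which absorbed
particles restart from the occupation measure of the whole population. They
proved a strong law and a central limit theorem for each scheme. We derive all
four results from one change of variables, which turns either scheme into a
linear recursion with a constant matrix, martingale noise, and a remainder that
has a deterministic bound. The strong laws then follow from Azuma's inequality,
and the central limit theorems from the one for martingales. A refinement shows
that the first scheme keeps its centered Gaussian limit when the number of
particles is proportional to the number of steps.
\end{abstract}

\maketitle

\section{Introduction}

A Markov chain that is certain to be absorbed may still settle into an
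equilibrium while it survives. This equilibrium is described by a
quasi-stationary distribution (QSD), that is, an initial law which is preserved
by the dynamics conditioned on survival. This note concerns the approximation of
the QSD by simulation, in the following setting.

The chain lives on $\Delta^o\cup\{0\}$, where $0$ is absorbing and
$\Delta^o=\{1,\dots,d\}$. We take $d\ge2$, the case $d=1$ being trivial.
Measures on $\Delta^o$ are row vectors, functions are column vectors, and $\one$
is the constant function $1$. Let $P$ be the $d\times d$ matrix of transition
probabilities within $\Delta^o$, and let $q\doteq(I-P)\one$ be the vector of
absorption probabilities. Suppose that $P$ is irreducible and $q\neq0$. By the
Perron--Frobenius theorem, $P$ has an algebraically simple eigenvalue
$\lambda\in(0,1)$ with strictly positive eigenvectors,
\[
\theta_*P=\lambda\theta_*,\qquad P\phi=\lambda\phi,\qquad
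\theta_*\one=\theta_*\phi=1,
\]
and its other eigenvalues $\lambda_2,\dots,\lambda_d$ have modulus at most
$\lambda$. The measure $\theta_*$ is the unique QSD.

Aldous, Flannery and Palacios \cite{AFP} estimate $\theta_*$ by the occupation
measure of one particle that restarts from its own past whenever it is absorbed.
Their proof of convergence uses the embedding of urns into branching processes
\cite{AK}. Bena\"im and Cloez \cite{BC} and Blanchet, Glynn and Zheng \cite{BGZ}
treated the method as a stochastic approximation and obtained a central limit
theorem (CLT). Budhiraja, Fraiman and Waterbury \cite{BFW} let a growing number
of particles share one occupation measure. They proved almost sure convergence
and a CLT for two versions of this idea, and these are the results we reprove.

The argument of \cite{BFW} has several stages. The noise is decomposed using a
Poisson equation that depends on the current estimate. Almost sure convergence
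comes from comparing the algorithm with a nonlinear flow by means of
pseudo-trajectories. For the CLT, the method of Fort \cite{Fort} is extended to
arrays, which requires bounds on products of random matrices and a second
Poisson equation for the covariances. The two algorithms are handled separately.
Recent work on related models also goes through Poisson equations and the
limiting flow; see \cite{PR} for a streamlined noise estimate with a fixed number
of walks, and \cite{BBG} for reducible chains.

We replace these stages by one computation, Proposition \ref{prop:rec}. The
nonlinearity of the particle system is carried by a single scalar, the current
absorption rate, and an explicit change of variables cancels that scalar. The
resulting linear recursion holds from the first step and over the whole simplex.
There is therefore no need to prove convergence before linearizing.

Several ingredients come from earlier work. From \cite{BC} we take the formula
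for $\pi$ and the constant $L$ below, the observation that the limiting flow is
a normalized and time-changed linear flow, and the use of aperiodicity in Lemma
\ref{lem:cov}. Adding a small corrector to the iterate is a standard device for
Markovian noise \cite{BMP}. The splitting into a linearized evolution and a
discrepancy is that of \cite{Fort,BFW}, applied to a new variable. The factor
$w_k^{-B}$ in \eqref{eq:z} is analogous to the matrix exponential that turns a
multitype branching process into a martingale, as in \cite{AK}. Our contribution
is the change of variables \eqref{eq:z} for the particle system itself, of which
we know no earlier use.

\subsection{Description of the algorithms}\label{sec:alg}

For a probability measure $\nu$ on $\Delta^o$, let $K[\nu]\doteq P+q\nu$ be the
kernel of the chain that restarts from $\nu$ on absorption. Fix
$x_0\in\Delta^o$ and $\gamma_*>0$, and define step sizes
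\[
\gamma_k\doteq\frac{\gamma_*}{k+\lfloor\gamma_*\rfloor}\in(0,1),\qquad k\ge1.
\]

Both algorithms are built from the following \emph{reinforced system}. Let
$N_1,N_2,\dots$ be deterministic positive integers with
$N_{k+1}-N_k\in\{0,1\}$, and let $\{\clf_k\}_{k\ge0}$ be a filtration. Before
step $k+1$ there are $N_{k+1}$ particles, at $\clf_k$-measurable positions
$X^i_k\in\Delta^o$. Initially $X^i_0=x_0$ and $\theta_0=\delta_{x_0}$. Given
$\clf_k$, the new positions $X^i_{k+1}$, $1\le i\le N_{k+1}$, are independent
with laws $K[\theta_k]_{X^i_k,\cdot}$, and
\begin{equation}\label{eq:alg}
\theta_{k+1}\doteq(1-\gamma_{k+1})\theta_k+\gamma_{k+1}\eta_{k+1},
\qquad
\eta_{k+1}\doteq\frac1{N_{k+1}}\sum_{i=1}^{N_{k+1}}\delta_{X^i_{k+1}}.
\end{equation}
If $N_{k+2}>N_{k+1}$, one more particle is then placed at an arbitrary
$\clf_{k+1}$-measurable position.

\smallskip
\noindent{\bf Algorithm I.} Let $a(n)$ be positive integers tending to infinity.
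For each $n$, run a reinforced system with constant population $N_k=a(n)$, and
call its estimates $\theta^n_k$. The systems are defined on a common probability
space, with any dependence between them.

\smallskip
\noindent{\bf Algorithm II.} Run a single reinforced system with $N_k=a(k)$,
where $a(1)=1$ and $a(k)\sim k^\zeta$ for some $\zeta\in(0,1)$, and call its
estimates $\btheta_k$. This includes the scheme of \cite{BFW}, where particle
$j\ge2$ arrives at time $\lfloor j^{1/\zeta}\rfloor$ by branching from an
existing particle.

\subsection{Statement of results}

Let $G\doteq(I-P)^{-1}=\sum_{j\ge0}P^j$. Since $GP=G-I$ and $Gq=\one$, we have
$\nu GK[\nu]=\nu G$. Hence the invariant law of $K[\nu]$ and the mean field of
the algorithms are
\[
\pi(\nu)\doteq\frac{\nu G}{\nu G\one},\qquad h(\nu)\doteq\pi(\nu)-\nu .
\]
These formulas make sense near $\theta_*$ in $\RR^d$. Write
$\nabla h=(\partial h_i/\partial\nu_j)_{i,j}$ and put
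\begin{equation}\label{eq:L}
L\doteq1-\max_{2\le j\le d}\operatorname{Re}\frac{1-\lambda}{1-\lambda_j}.
\end{equation}
Then $L\in(0,1)$, because $\operatorname{Re}(1-\lambda_j)>1-\lambda>0$. Next let
$K_*\doteq K[\theta_*]$ and
$\Gamma(\nu)\doteq\operatorname{diag}(\nu)-\nu^T\nu$, and define
\begin{equation}\label{eq:U}
U_*\doteq\sum_{x\in\Delta^o}\theta_*(x)\,Q^T\,\Gamma\big((K_*)_{x,\cdot}\big)\,Q,
\qquad\text{where}\quad (I-K_*)Q=I-\one\theta_* .
\end{equation}
Two solutions $Q$ differ by a matrix with constant columns, and
$\Gamma(\nu)\one=0$, so the choice of $Q$ does not matter. Finally, let
$\sigma_n\doteq\sqrt{a(n)/\gamma_n}$.

The first two theorems concern Algorithm I.

\begin{theorem}\label{thm:lln1}
Let $p\in(0,1)$ and $0<\beta<\min\{1/2,\gamma_*L\}$. Almost surely there is an
$n_0$ such that
\[
\|\theta^n_k-\theta_*\|\le k^{-\beta}
\qquad\text{for all $n\ge n_0$ and $k\ge n^p$.}
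\]
In particular, $\theta^n_n\to\theta_*$ almost surely.
\end{theorem}

\begin{theorem}\label{thm:clt1}
If $a(n)=o(n)$ and $\gamma_*L>1$, then
$\sigma_n(\theta^n_n-\theta_*)\tolaw\mathcal N(0,V)$, with $V$ the unique
solution of
\[
U_*+\nabla h(\theta_*)V+V\nabla h(\theta_*)^T+\gamma_*^{-1}V=0 .
\]
\end{theorem}

The next two are their counterparts for Algorithm II.

\begin{theorem}\label{thm:lln2}
Let $0<\beta<\min\{1/2,\gamma_*L\}$. Almost surely
$\|\btheta_n-\theta_*\|\le n^{-\beta}$ for all large $n$. In particular,
$\btheta_n\to\theta_*$ almost surely.
\end{theorem}

\begin{theorem}\label{thm:clt2}
If $\gamma_*L>(1+\zeta)/2$, and in particular if $\gamma_*L>1$, then
$\sigma_n(\btheta_n-\theta_*)\tolaw\mathcal N(0,V)$, with $V$ the unique
solution of
\begin{equation}\label{eq:lyap}
U_*+\nabla h(\theta_*)V+V\nabla h(\theta_*)^T+(1+\zeta)\gamma_*^{-1}V=0 .
\end{equation}
\end{theorem}

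\begin{remark}
These statements contain Theorems 1.1--1.4 of \cite{BFW}. In that paper $-L$ is
any negative upper bound for the real parts of the eigenvalues of
$\nabla h(\theta_*)$, and Lemma \ref{lem:A} shows that \eqref{eq:L} is the
largest such $L$. The way $h$ is extended off the simplex does not affect the
Lyapunov equations, since the limit laws are carried by vectors of mass zero.
The explicit range of $\beta$ is the one obtained for a single particle in
\cite{BC}.
\end{remark}

With a little more work the method allows larger populations.

\begin{theorem}\label{thm:large}
The conclusion of Theorem \ref{thm:clt1} also holds if, for some $\chi>0$, we
have $a(n)=O(n^\chi)$ and $\gamma_*L>(1+\chi)/2$.
\end{theorem}

\begin{remark}
It is suggested in \cite[Remark 1.2]{BFW} that the Gaussian limit acquires a
drift when $a(n)$ is of order $n$. Taking $\chi=1$ shows that this does not
happen when $\gamma_*L>1$. The example given there, an unweighted average of
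independent chains, corresponds to the boundary case $\gamma_*L=1$, which we do
not treat.
\end{remark}

\subsection{Decomposition and linearization}\label{sec:dec}

For $t>0$ and a square matrix $M$, write $t^M\doteq\exp(M\log t)$. Define
\[
\Pi_0\doteq I-\one\theta_*,\qquad Q\doteq G\Pi_0,\qquad
B\doteq(1-\lambda)Q,\qquad A\doteq B-I .
\]
Since $\theta_*G=\theta_*/(1-\lambda)$ and $\theta_*\Pi_0=0$, we have
$\theta_*Q=0$. It follows that $\Pi_0Q=Q$ and that $(I-K_*)Q=(I-P)Q=\Pi_0$, so
this $Q$ can be used in \eqref{eq:U}.

Consider any reinforced system. For $k\ge1$, our change of variables is
\begin{equation}\label{eq:z}
m_k\doteq\theta_k+\gamma_k\eta_kPG,\qquad
y_k\doteq m_k\Pi_0,\qquad w_k\doteq m_k\phi,\qquad
z_k\doteq y_k\,w_k^{-B}.
\end{equation}
The measure $m_k$ adds to $\theta_k$ the visits that the particles are expected
to make before their next absorption.

The motivation for $z_k$ is as follows. We will see that $m_k$ is a noisy Euler
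scheme for $\dot m=m(s(1-\lambda)G-I)$, where the scalar $s$ is proportional to
the absorption rate. Along this equation $\dot y=y(sB-I)$ and $\dot w=(s-1)w$,
so that
\[
\dot z=z\big[(sB-I)-(s-1)B\big]=zA ,
\]
no matter how $s$ varies in time.

The noise enters through the martingale differences
\[
\xi_{k+1}\doteq\eta_{k+1}-\EE[\eta_{k+1}\mid\clf_k],\qquad
e_{k+1}\doteq\xi_{k+1}J_k,\quad\text{where}\quad
J_k\doteq Qw_k^{-B}-w_k^{-1}G\phi\,z_kB
\]
is an $\clf_k$-measurable $d\times d$ matrix. The \emph{linearized evolution}
and the \emph{discrepancy} are
\[
\mu_n\doteq\sum_{k=2}^n\gamma_k\,e_k\,(n/k)^{\gamma_*A},
\qquad \rho_n\doteq z_n-\mu_n .
\]

\subsection{Notation}

We use the Euclidean norm and its operator norm. The letter $\kappa$ denotes a
deterministic positive constant that may change from line to line, and $O(u)$ is
a quantity of norm at most $\kappa u$. In Sections \ref{sec:lin} and
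\ref{sec:lln}, constants depend only on $P$, $\gamma_*$ and the exponent $\alpha$
in use. In particular they do not depend on $\{N_k\}$. Afterwards they may also
depend on the sequence $a(\cdot)$, but never on $n$ or $k$.

\subsection{Organization}

Section \ref{sec:lin} derives the linear recursion and bounds the discrepancy.
Section \ref{sec:lln} proves the two strong laws and Section \ref{sec:clt} the
two CLTs. Section \ref{sec:large}, on which nothing else depends, proves Theorem
\ref{thm:large}.

\section{Linearization of Algorithms I and II}\label{sec:lin}

This section applies to an arbitrary reinforced system. We first identify the
matrix $A$.

\begin{lemma}\label{lem:A}
We have $\nabla h(\theta_*)=A^T$. The largest real part of an eigenvalue of $A$
is $-L$, both on $\RR^d$ and on the invariant subspace $\{v:v\one=0\}$.
Consequently, for $0<\alpha<\gamma_*L$,
\begin{equation}\label{eq:decay}
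\|t^{\gamma_*A}\|\le\kappa t^{-\alpha},\qquad t\ge1 .
\end{equation}
\end{lemma}

\begin{proof}
The derivative of $\pi$ at $\theta_*$ in the direction $v$ is
$(1-\lambda)(vG-(vG\one)\theta_*)=vB$, which gives the first claim. We have
$\theta_*B=0$, and $B$ agrees with $(1-\lambda)G$ on the quotient
$\RR^d/\RR\theta_*$. Since $B\one=0$, the subspace $\{v:v\one=0\}$ is an
invariant complement of $\RR\theta_*$. So $A$ has the eigenvalues
$(1-\lambda)/(1-\lambda_j)-1$, $j\ge2$, on this subspace, and the eigenvalue
$-1<-L$ on $\RR\theta_*$. The Jordan form now gives \eqref{eq:decay}.
\end{proof}

\subsection{The linear recursion}

The measures $m_k$ are bounded and $m_k\ge\theta_k$, so
$0<\min_x\phi(x)\le w_k\le\kappa$. Hence $w_k^{\pm B}$, $z_k$, $J_k$ and
$e_{k+1}$ are all $O(1)$. As $\theta_k\Pi_0=\theta_k-\theta_*$, we also have
\begin{equation}\label{eq:back}
\theta_k-\theta_*=z_kw_k^B+O(1/k),\qquad w_k=\theta_k\phi+O(1/k).
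\end{equation}
To account for arriving particles, put
\[
b_k\doteq\frac{N_{k+1}-N_k}{N_{k+1}},\qquad
\epsilon_k\doteq\frac1{k^2}+\frac{b_k}{k}.
\]

\begin{proposition}\label{prop:rec}
For all $k\ge1$,
\begin{equation}\label{eq:rec}
z_{k+1}=z_k(I+\gamma_{k+1}A)+\gamma_{k+1}e_{k+1}+O(\epsilon_k).
\end{equation}
\end{proposition}

\begin{proof}
Let $\bar\eta_k$ be the empirical measure of the $N_{k+1}$ particles present
before step $k+1$. Then $\bar\eta_k=\eta_k+O(b_k)$ and
$\EE[\eta_{k+1}\mid\clf_k]=\bar\eta_kK[\theta_k]$. With $c_k\doteq\eta_kq\in[0,1]$,
this gives
\begin{equation}\label{eq:eta}
\eta_{k+1}=\eta_kP+c_k\theta_k+\xi_{k+1}+O(b_k).
\end{equation}
By \eqref{eq:alg} and $I+PG=G$, we have
$m_{k+1}=(1-\gamma_{k+1})\theta_k+\gamma_{k+1}\eta_{k+1}G$. Insert
\eqref{eq:eta}, and then substitute $\theta_k=m_k-\gamma_k\eta_kPG$, to get
\begin{equation}\label{eq:m}
m_{k+1}=m_k+\gamma_{k+1}\big[m_k(c_kG-I)+\xi_{k+1}G\big]+r_k+O(b_k/k),
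\end{equation}
where
\[
r_k\doteq\eta_kPG\big[(\gamma_{k+1}-\gamma_k)I-\gamma_k\gamma_{k+1}(c_kG-I)\big]
=O(k^{-2}).
\]
Let $s_k\doteq c_k/(1-\lambda)$. From $G\Pi_0=\Pi_0Q$ and
$G\phi=\phi/(1-\lambda)$ we get $c_km_kG\Pi_0=s_ky_kB$ and
$c_km_kG\phi=s_kw_k$. Multiplying \eqref{eq:m} on the right by $\Pi_0$ and by
$\phi/w_k$ therefore yields
\begin{align}
y_{k+1}&=y_k+\gamma_{k+1}\big[y_k(s_kB-I)+\xi_{k+1}Q\big]+O(\epsilon_k),
\label{eq:y}\\
w_{k+1}/w_k&=1+\gamma_{k+1}\big[s_k-1+w_k^{-1}\xi_{k+1}G\phi\big]+O(\epsilon_k).
\notag
\end{align}
The ratio $w_{k+1}/w_k$ stays in a fixed compact subset of $(0,\infty)$, on
which $t^{-B}=I-(t-1)B+O((t-1)^2)$. Thus
\begin{equation}\label{eq:w}
w_{k+1}^{-B}=w_k^{-B}\Big(I-\gamma_{k+1}\big[s_k-1+w_k^{-1}\xi_{k+1}G\phi\big]B\Big)
+O(\epsilon_k).
\end{equation}
Multiply \eqref{eq:y} by \eqref{eq:w}. Since $B$ commutes with $w_k^{-B}$ and
$\gamma_{k+1}^2=O(\epsilon_k)$,
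\[
z_{k+1}=z_k+\gamma_{k+1}z_k\big[(s_kB-I)-(s_k-1)B\big]
+\gamma_{k+1}\xi_{k+1}J_k+O(\epsilon_k).
\]
The matrix in brackets equals $A$.
\end{proof}

\subsection{Analysis of the discrepancy}

Solving the recursion gives a deterministic bound on $\rho_n$.

\begin{corollary}\label{cor:rho}
\textup{(i)} If $0<\alpha<\min\{1,\gamma_*L\}$, then $\rho_n=O(n^{-\alpha})$.

\textup{(ii)} If $\gamma_*L>1$ and $N_k$ is constant in $k$, then
$\rho_n=O(1/n)$.
\end{corollary}

\begin{proof}
We have $I+\gamma_{k+1}A=(1+1/k)^{\gamma_*A}+O(k^{-2})$ and
$\mu_{k+1}=\mu_k(1+1/k)^{\gamma_*A}+\gamma_{k+1}e_{k+1}$. As $z_k$ is bounded,
subtracting from \eqref{eq:rec} gives
\begin{equation}\label{eq:rho}
\rho_{k+1}=\rho_k(1+1/k)^{\gamma_*A}+O(\epsilon_k),\qquad\rho_1=z_1 .
\end{equation}
The matrix factors telescope. By \eqref{eq:decay}, for any
$0<\alpha<\gamma_*L$,
\[
\|\rho_n\|\le\kappa n^{-\alpha}
\Big(1+\sum_{k<n}k^{\alpha-2}+\sum_{k<n}k^{\alpha-1}b_k\Big).
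\]
The $j$-th index $k$ with $b_k\ne0$ satisfies $k\ge j$ and $b_k\le1/j$. So for
$\alpha<1$ both sums are at most $\sum_jj^{\alpha-2}<\infty$, which proves (i).
For (ii) take $\alpha\in(1,\gamma_*L)$. The first sum is $O(n^{\alpha-1})$ and
the second vanishes.
\end{proof}

\section{Convergence of Algorithms I and II}\label{sec:lln}

Both strong laws follow from one tail bound. We use Azuma's inequality
\cite{Az}: if $M$ is a sum of real martingale differences bounded in absolute
value by constants $u_j$, then
$\PP(|M|\ge t)\le2\exp(-t^2/(2\sum_ju_j^2))$.

\begin{lemma}\label{lem:tail}
Let $0<\alpha<\min\{1/2,\gamma_*L\}$. For every reinforced system, every
$k\ge1$ and every $t>0$,
\[
\PP\big(\|\theta_k-\theta_*\|>tk^{-\alpha}\big)\le\kappa e^{-t^2/\kappa}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:back} and Corollary \ref{cor:rho}(i),
$k^\alpha\|\theta_k-\theta_*\|\le\kappa(1+\|k^\alpha\mu_k\|)$. By
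\eqref{eq:decay}, $k^\alpha\mu_k$ is a sum of martingale differences, of which
the one with index $j$ is $O(j^{\alpha-1})$. Since $\sum_jj^{2\alpha-2}<\infty$,
it remains to apply Azuma's inequality to each coordinate.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:lln1} and \ref{thm:lln2}]
Choose $\alpha>\beta$ as in Lemma \ref{lem:tail} and take $t=k^{\alpha-\beta}$.
A given $k$ satisfies $k\ge n^p$ for at most $k^{1/p}$ values of $n$, so
\[
\sum_{n\ge1}\sum_{k\ge n^p}\PP\big(\|\theta^n_k-\theta_*\|>k^{-\beta}\big)
\le\kappa\sum_{k\ge1}k^{1/p}\exp\big(-k^{2(\alpha-\beta)}/\kappa\big)<\infty .
\]
The same series bounds $\sum_k\PP(\|\btheta_k-\theta_*\|>k^{-\beta})$. The
Borel--Cantelli lemma gives both theorems.
\end{proof}

\section{Central Limit Theorems for Algorithms I and II}\label{sec:clt}

We treat the two algorithms together, with all limits taken as $n\to\infty$. For
Algorithm I we set $\zeta\doteq0$, and $\theta_k,\eta_k,N_k,\dots$ refer to the
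$n$-th system. For Algorithm II they refer to its only system. In both cases
$N_n=a(n)$, and
\begin{equation}\label{eq:N}
N_n/N_k\le\kappa(n/k)^\zeta\quad(1\le k\le n),\qquad
N_n/N_{\lceil tn\rceil}\to t^{-\zeta}\quad(0<t\le1).
\end{equation}

\subsection{Covariance structure of the error terms}

Because the population tends to infinity, the conditional covariances converge
without any averaging in time.

\begin{lemma}\label{lem:cov}
For $k\ge2$ we have $\EE\|\xi_k\|^4+\EE\|e_k\|^4\le\kappa N_k^{-2}$, and the
matrix $C_k\doteq N_k\EE[e_k^Te_k\mid\clf_{k-1}]$ is $O(1)$. If
$k=k(n)\to\infty$, then $C_k\to U_*$ in probability.
\end{lemma}

\begin{proof}
Given $\clf_k$, the vector $\xi_{k+1}$ is an average of $N_{k+1}$ independent,
centered, bounded vectors, and $J_k$ is a fixed bounded matrix. This gives the
fourth moment bound and the formula
\[
C_{k+1}=\sum_{x\in\Delta^o}\bar\eta_k(x)\,
J_k^T\,\Gamma\big(K[\theta_k]_{x,\cdot}\big)\,J_k=O(1).
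\]
In view of \eqref{eq:U}, it suffices to show that $\theta_k\to\theta_*$,
$J_k\to Q$ and $\bar\eta_k\to\theta_*$ in probability along every sequence
$k=k(n)\to\infty$.

Lemma \ref{lem:tail} gives $\theta_k\to\theta_*$. Then \eqref{eq:back} gives
$w_k\to1$ and $z_k\to0$, so $J_k\to Q$. Since $N_k\to\infty$, we also have
$\xi_{k+1}\to0$ and $b_k\to0$, and \eqref{eq:eta} shows that
$\eta_{k+1}-\eta_kK_*\to0$. Applying this along the sequences $k-1,\dots,k-j$
yields $\eta_k-\eta_{k-j}K_*^j\to0$ for each fixed $j$. The kernel $K_*$ is
irreducible with invariant law $\theta_*$. It is aperiodic, because
$(K_*)_{x,x}\ge q(x)\theta_*(x)>0$ for some $x$. Hence $\nu K_*^j\to\theta_*$ as
$j\to\infty$, uniformly over probability measures $\nu$. It follows that
$\eta_k$, and with it $\bar\eta_k$, tends to $\theta_*$.
\end{proof}

\subsection{The linearized evolution}

We use the martingale CLT in the following form. For each $n$, let
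$\{Z_{n,k}\}_{k\le n}$ be martingale differences in $\RR^d$ for a filtration
$\{\clf_{n,k}\}_k$. If $\sum_k\EE\|Z_{n,k}\|^4\to0$ and
$\sum_k\EE[Z_{n,k}^TZ_{n,k}\mid\clf_{n,k-1}]$ converges in probability to a
deterministic matrix $V$, then $\sum_kZ_{n,k}\tolaw\mathcal N(0,V)$. This is
\cite[Corollary 3.1]{HH} combined with the Cram\'er--Wold device. As remarked
there, the filtrations need not be nested when the limit variance is constant.

\begin{lemma}\label{lem:mu}
If $\gamma_*L>(1+\zeta)/2$, then \eqref{eq:lyap} has a unique solution $V$, and
$\sigma_n\mu_n\tolaw\mathcal N(0,V)$.
\end{lemma}

\begin{proof}
Write $\sigma_n\mu_n=\sum_{k=2}^nZ_{n,k}$, where
\[
Z_{n,k}\doteq\sqrt{N_k/n}\;e_kD_{n,k},\qquad
D_{n,k}\doteq\Big(\frac{n\gamma_k^2N_n}{\gamma_nN_k}\Big)^{1/2}(n/k)^{\gamma_*A}.
\]
Choose $\alpha$ with $(1+\zeta)/2<\alpha<\min\{1,\gamma_*L\}$, and let
$\tau\doteq2+\zeta-2\alpha\in(0,1)$. By \eqref{eq:decay} and \eqref{eq:N},
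\[
\|D_{n,k}\|^2\le\kappa(n/k)^\tau,\qquad
D_{n,\lceil tn\rceil}\to D(t)\doteq\sqrt{\gamma_*}\;t^{-1-\zeta/2}\,t^{-\gamma_*A}
\quad(0<t\le1).
\]
Lemma \ref{lem:cov} gives
\[
\sum_{k=2}^n\EE\|Z_{n,k}\|^4\le\frac{\kappa}{n^2}\sum_{k=2}^n(n/k)^{2\tau}
\le\kappa n^{\tau-2}\sum_{k=2}^n(n/k)^{\tau}\le\kappa n^{\tau-1}\to0 .
\]
Moreover,
\[
\sum_{k=2}^n\EE[Z_{n,k}^TZ_{n,k}\mid\clf_{k-1}]
=\int_{1/n}^1D_{n,\lceil tn\rceil}^T\,C_{\lceil tn\rceil}\,D_{n,\lceil tn\rceil}\,dt .
\]
The integrand is $O(t^{-\tau})$. By Lemma \ref{lem:cov}, for each $t$ it
converges in $L^1(\PP)$ to $D(t)^TU_*D(t)$. By dominated convergence, the
integral converges in $L^1(\PP)$ to
\[
V\doteq\int_0^1D(t)^TU_*D(t)\,dt=\int_0^\infty e^{uH^T}U_*e^{uH}\,du,
\qquad H\doteq A+\frac{1+\zeta}{2\gamma_*}I,
\]
where we substituted $t=e^{-u/\gamma_*}$. Hence
$\sigma_n\mu_n\tolaw\mathcal N(0,V)$. The eigenvalues of $H$ have negative real
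parts, so the last integral is the unique solution of $U_*+H^TV+VH=0$. Since
$A^T=\nabla h(\theta_*)$, this equation is \eqref{eq:lyap}.
\end{proof}

\subsection{Proof of Theorems \ref{thm:clt1} and \ref{thm:clt2}}

By \eqref{eq:back},
\[
\sigma_n(\theta_n-\theta_*)=(\sigma_n\mu_n+\sigma_n\rho_n)\,w_n^B+O(\sigma_n/n).
\]
Here $w_n^B\to I$ in probability, and $\sigma_n/n=O(\sqrt{a(n)/n})\to0$. By
Lemma \ref{lem:mu} and Slutsky's theorem, it remains to check that
$\sigma_n\rho_n\to0$. For Algorithm I, Corollary \ref{cor:rho}(ii) gives
$\sigma_n\rho_n=O(\sigma_n/n)$. For Algorithm II, we have
$\sigma_n=O(n^{(1+\zeta)/2})$, and Corollary \ref{cor:rho}(i) applies with some
$\alpha>(1+\zeta)/2$. \qed

\section{Algorithm I with Larger Populations}\label{sec:large}

To prove Theorem \ref{thm:large} we observe that the remainder in \eqref{eq:rec}
is smaller when the system is close to equilibrium.

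\begin{proof}[Proof of Theorem \ref{thm:large}]
Fix a non-integer $\alpha$ with $(1+\chi)/2<\alpha<\gamma_*L$. Consider the
$n$-th system, for which $b_k=0$, and write $N\doteq a(n)$ and
\[
R_k\doteq\|\theta_k-\theta_*\|+\|\eta_k-\theta_*\|+\|\xi_{k+1}\| .
\]
Since $\theta_*$ is a left eigenvector of $P$ and $G$, and $\theta_*\Pi_0=0$, we
may replace $\eta_k$ by $\eta_k-\theta_*$ in $\eta_kPG\Pi_0$ and in the leading
factor of $r_k\Pi_0$. Hence
\begin{equation}\label{eq:back2}
\theta_k-\theta_*=z_kw_k^B+O(R_k/k),\qquad r_k\Pi_0=O(R_k/k^2).
\end{equation}
So $y_k$, $z_k$ and the bracket in \eqref{eq:y} are $O(R_k)$, and the remainder
in \eqref{eq:y} is $O(R_k/k^2)$. The remainders in \eqref{eq:rec} and
\eqref{eq:rho} are then $O(R_k/k^2)$ as well, and therefore
\begin{equation}\label{eq:rho2}
\|\rho_k\|\le\kappa k^{-\alpha}\Big(1+\sum_{j<k}j^{\alpha-2}R_j\Big).
\end{equation}

We claim that, for $i=0,1,\dots,\lfloor\alpha\rfloor$,
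\begin{equation}\label{eq:ind}
\EE R_k\le\kappa(k^{-i}+N^{-1/2}),\qquad k\ge1 .
\end{equation}
This is clear for $i=0$. Suppose that it holds for some $i$ with $i+1<\alpha$.
Then \eqref{eq:rho2} gives $\EE\|\rho_k\|\le\kappa(k^{-i-1}+N^{-1/2})$. By
orthogonality, $\EE\|\mu_k\|^2\le\kappa N^{-1}\sum_j\gamma_j^2\le\kappa/N$. So
\eqref{eq:back2} gives
$\EE\|\theta_k-\theta_*\|\le\kappa(k^{-i-1}+N^{-1/2})$. Now rewrite
\eqref{eq:eta} as
\[
\eta_{k+1}-\theta_*=(\eta_k-\theta_*)K_*+c_k(\theta_k-\theta_*)+\xi_{k+1}.
\]
Every term has mass zero, and on such vectors $K_*^j$ has norm $O(u^j)$ for some
$u\in(0,1)$. Since $\EE\|\xi_{k+1}\|\le\kappa N^{-1/2}$, we obtain
\[
\EE\|\eta_k-\theta_*\|\le\kappa\sum_{j=1}^{k}u^{k-j}(j^{-i-1}+N^{-1/2})
\le\kappa(k^{-i-1}+N^{-1/2}),
\]
where the last step uses $k/j\le1+k-j$. This proves \eqref{eq:ind} for $i+1$.

Using \eqref{eq:ind} with $i=\lfloor\alpha\rfloor>\alpha-1$ in \eqref{eq:rho2}
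gives
\[
\sigma_n\,\EE\big[\|\rho_n\|+R_n/n\big]
\le\kappa\sqrt{nN}\,\big(n^{-\alpha}+N^{-1/2}n^{-\min\{\alpha,1\}}\big)\to0 .
\]
Lemma \ref{lem:mu} and the convergence $w_n\to1$ in probability need no upper
bound on $a(n)$. The theorem now follows from \eqref{eq:back2} and Slutsky's
theorem.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFP} D. Aldous, B. Flannery and J. L. Palacios, \emph{Two applications
of urn processes: the fringe analysis of search trees and the simulation of
quasi-stationary distributions of Markov chains}, Probab. Engrg. Inform. Sci.
\textbf{2} (1988), 293--307.

\bibitem{AK} K. B. Athreya and S. Karlin, \emph{Embedding of urn schemes into
continuous time Markov branching processes and related limit theorems}, Ann.
Math. Statist. \textbf{39} (1968), 1801--1817.

\bibitem{Az} K. Azuma, \emph{Weighted sums of certain dependent random
variables}, T\^ohoku Math. J. \textbf{19} (1967), 357--367.

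\bibitem{BBG} M. Bena\"im, T. Berah and P. Germain, \emph{Selection principles
for quasi-stationary distributions and reinforcement processes},
arXiv:2606.25857 (2026).

\bibitem{BC} M. Bena\"im and B. Cloez, \emph{A stochastic approximation approach
to quasi-stationary distributions on finite spaces}, Electron. Commun. Probab.
\textbf{20} (2015), 1--13.

\bibitem{BMP} A. Benveniste, M. M\'etivier and P. Priouret, \emph{Adaptive
Algorithms and Stochastic Approximations}, Springer, 1990.

\bibitem{BGZ} J. Blanchet, P. Glynn and S. Zheng, \emph{Analysis of a stochastic
approximation algorithm for computing quasi-stationary distributions}, Adv. in
Appl. Probab. \textbf{48} (2016), 792--811.

\bibitem{BFW} A. Budhiraja, N. Fraiman and A. Waterbury, \emph{Approximating
quasi-stationary distributions with interacting reinforced random walks}, ESAIM
Probab. Stat. \textbf{26} (2022), 69--125. Numbering refers to
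arXiv:2010.09942.

\bibitem{Fort} G. Fort, \emph{Central limit theorems for stochastic
approximation with controlled Markov chain dynamics}, ESAIM Probab. Stat.
\textbf{19} (2015), 60--80.

\bibitem{HH} P. Hall and C. C. Heyde, \emph{Martingale Limit Theory and Its
Application}, Academic Press, 1980.

\bibitem{PR} F. P. A. Prado and R. A. Rosales, \emph{The Clark--Kushner
condition for interacting reinforced random walks on finite graphs},
arXiv:2606.05377 (2026).

\end{thebibliography}

\end{document}
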